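\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{exam}{Example}
\newtheorem{defi}{Definition}
\newcommand{\cl}{\operatorname{cl}}

\title{Ownership Surplus and the Exclusion Core in Object Allocation Problems with Complex Endowments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the exclusion core of \citet{BK} when objects may be co-owned by arbitrary groups of agents. We ask when decentralized blocking leads to the exclusion core and when its allocations can be recognized. Both answers involve the \emph{ownership surplus}, the largest amount by which the owners of a set of non-public objects outnumber those objects.

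First, a blocking path to the exclusion core exists from every allocation if, for each $k$, any $k$ non-public objects have a common owner or at most $k+1$ owners. Second, this bound is exact for housing markets with co-owned objects. If each agent individually owns an object and each properly co-owned object has at least three non-owners, then paths exist for all preferences if and only if the surplus is at most one. Third, exclusion core stability can be tested in polynomial time when the surplus is bounded, but is coNP-complete in general. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, no polynomial-time variant of top trading cycles generates exactly the exclusion core. Finally, deciding whether the exclusion core can be reached is PSPACE-complete, and with $n$ agents the shortest path can have length $2^{\Omega(\sqrt n)}$, even if all co-owners are couples.
\end{abstract}

\section{Introduction}

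The theory of object allocation without money was built on two forms of property. Objects are private in the \textbf{housing markets} of \citet{SS} and public in the \textbf{house allocation problems} of \citet{HZ}. Much actual property is neither, since it belongs to spouses, heirs, or business partners. \citet{BK} allow any group to own an object, and we refer to their model as \textbf{object allocation with complex endowments}. They read ownership as a right to evict. The resulting \textbf{exclusion core} is nonempty and Pareto efficient for every endowment structure.

The exclusion core is well understood under \textbf{mixed ownership}, where each object is private or public. There, it is the set of outcomes of a family of top trading cycles algorithms \citep{BK}. \citet{KCT} add a fixed-point test for stability and prove that, from any allocation, a sequence of blockings leads to the exclusion core. They extend the last result to structures in which one group owns everything, and they report an example, due to Jacob Coreno, in which it fails. They also show that a single properly co-owned object defeats their characterization and their test.

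Two questions are thus open on the domain for which the exclusion core was designed. Which forms of co-ownership allow agents to reach it on their own? And is there some other algorithm that describes it, or at least recognizes its allocations?

We approach both questions through one number. The \textbf{ownership surplus} $\delta$ is the maximum, over all sets of non-public objects, of the number of owners minus the number of objects. Mixed ownership is the case $\delta=0$. We obtain four main results.

First, paths to the exclusion core exist whenever every set of $k$ non-public objects has a common owner or at most $k+1$ owners (Theorem~\ref{thm.paths}). This condition covers every case in which \citet{KCT} obtain paths. It also covers all structures with $\delta\le1$, all structures with three agents, and all nested hierarchies of owners.

Second, we locate the boundary of convergence. Suppose that each agent individually owns an object and that each properly co-owned object has at least three non-owners. Then paths exist for all preferences if and only if $\delta\le 1$ (Theorem~\ref{thm.boundary}). Consequently, $\delta\le1$ is the maximal domain on which convergence survives the addition of agents and private objects (Corollary~\ref{cor.max}). A single object with three owners can trap the blocking process forever, and it can rule out every von Neumann--Morgenstern stable set (Proposition~\ref{prop.vnm}).

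Third, we give a stability test for all endowment structures that runs in polynomial time for each fixed $\delta$. Without a bound on $\delta$, testing stability is coNP-complete, even with one co-owned object (Theorem~\ref{thm.test}). The failure of top trading cycles to characterize the exclusion core is therefore not an accident of how co-owned objects point. Unless $\mathrm{NP}=\mathrm{coNP}$, every efficiently computable characterization fails (Corollary~\ref{cor.nottc}).

Fourth, deciding whether the exclusion core can be reached from a given allocation is PSPACE-complete, and shortest paths can have length $2^{\Omega(\sqrt n)}$ (Theorem~\ref{thm.pspace}). This result and the coNP-completeness of the test both hold when the only co-owners are disjoint couples.

We now relate these results to earlier work. Paths to stability go back to \citet{RV} for marriage markets; see also \citet{DMX} and \citet{KK}. \citet{SV} study the recurrent classes of a recontracting process in housing markets, and our proof of Theorem~\ref{thm.paths} also works with recurrent classes. It applies the logic of Gale's top trading cycles \citep{SS} to the best objects that agents attain \emph{within} such a class. \citet{HW} show that reaching a locally stable matching is NP-hard and can take exponentially many steps. Their obstruction is an exogenous network, whereas here every coalition may form. \citet{Z} proposes other cores for complex endowments, including a refinement of the exclusion core. Our model is that of \citet{BK}, and our dynamics are those of \citet{KCT}. Coreno's example supplies one of the two obstructions in Theorem~\ref{thm.boundary} and suggested the other. We are not aware of earlier hardness results for the exclusion core.

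Section~\ref{sec.pre} sets out the model, and Section~\ref{sec.surplus} introduces the ownership surplus. Section~\ref{sec.main} states the main results, and Section~\ref{sec.conclude} lists what remains open. The proofs are collected in Appendices~\ref{app.pre}--\ref{app.main}.

\section{Preliminaries}\label{sec.pre}

\subsection{Model}

There are a set $N$ of $n\ge2$ \textbf{agents} and a finite set $O$ of \textbf{objects}. Each object $o$ has a nonempty \textbf{set of owners} $S^o\subseteq N$, and $\omega=(S^o)_{o\in O}$ is the \textbf{endowment structure}. Object $o$ is \textbf{individually owned} if $|S^o|=1$, \textbf{public} if $S^o=N$, and \textbf{properly co-owned} otherwise. For $X\subseteq O$, let $S^X:=\bigcup_{o\in X}S^o$. A \textbf{coalition} is a nonempty set of agents.

Each agent $i$ has a strict linear order $P_i$ over $O\cup\{\varnothing\}$, where $\varnothing$ is the \textbf{null object}. An object $o$ is \textbf{acceptable} to him if $o\mathrel{P_i}\varnothing$. We describe preferences by listing the acceptable objects from best to worst. A \textbf{problem} consists of $N$, $O$, $\omega$, and a preference profile. An \textbf{allocation} is a map $\mu:N\to O\cup\{\varnothing\}$ that assigns no object in $O$ twice. We say that $i$ \textbf{holds} his \textbf{allotment} $\mu(i)$.

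\subsection{Exclusion core stability and blocking paths}

The \textbf{closure} $\cl_\mu(S)$ of a set of agents $S$ is the smallest superset of $S$ that contains the holder of an object whenever it contains all owners of that object. These are the agents whom $S$ controls through chains of evictions. The closure is monotone in $S$. It can be built by adding agents one at a time, and an agent outside $S$ is added only \emph{after} all owners of his allotment. In particular, an agent who holds $\varnothing$ or a public object belongs to $\cl_\mu(S)$ only if he belongs to $S$.

\begin{defi}[\textbf{Exclusion core stability}]
Coalition $S$ \textbf{exclusion-blocks} $\mu$ via an allocation $\sigma$ if all its members are strictly better off at $\sigma$ and every agent who is worse off at $\sigma$ belongs to $\cl_\mu(S)$.\footnote{This is the definition of \citet{BK}. An agent $j\notin S$ belongs to $\cl_\mu(S)$ exactly when $\mu(j)$ lies in the extended eviction set $\Omega(S\mid\mu)$.} Allocation $\mu$ is \textbf{exclusion core stable}, or simply \textbf{stable}, if no coalition exclusion-blocks it. The stable allocations form the \textbf{exclusion core}.
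\end{defi}

\begin{defi}[\textbf{Moves and paths}]
A \textbf{move} at $\mu$ is a coalition $S$ together with a map $f:S\to O\cup\{\varnothing\}$, assigning no object in $O$ twice, such that
\begin{enumerate}
\item for each $i\in S$, $f(i)\mathrel{P_i}\mu(i)$; and
\item each agent whose allotment is acceptable to him and lies in $f(S)$ belongs to $\cl_\mu(S)$.
\end{enumerate}
After the move, each $i\in S$ holds $f(i)$, which he is said to \textbf{take}. Agents outside $S$ whose objects are taken are \textbf{displaced} and hold $\varnothing$. All others keep their allotments. A \textbf{path} is a sequence of allocations, each resulting from a move at the previous one. An endowment structure is \textbf{convergent} if, for every preference profile, there is a path from every allocation to the exclusion core.
\end{defi}

Condition~2 says that $S$ exclusion-blocks $\mu$ via the allocation that results from the move. Moves are therefore the \emph{self-contained exclusion-blockings} of \citet[Definitions~11 and~12]{KCT}, and our paths are their paths. The next lemma is essentially their Lemma~3.

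\begin{lemm}[\textbf{Moves and stability}]\label{lem.moves}
If some coalition exclusion-blocks $\mu$ via $\sigma$, then the set of all agents who are strictly better off at $\sigma$, with their $\sigma$-allotments, is a move at $\mu$. Hence, an allocation is stable if and only if it admits no move.
\end{lemm}

\section{Ownership surplus}\label{sec.surplus}

Hall's marriage condition compares the size of a set with the size of its neighborhood. We make the same comparison between objects and owners.

\begin{defi}[\textbf{Ownership surplus and lean structures}]
The \textbf{ownership surplus} of $\omega$ is
\[
\delta(\omega):=\max\bigl\{|S^X|-|X| \;:\; X \text{ is a possibly empty set of non-public objects}\bigr\}.
\]
Structure $\omega$ is \textbf{lean} if every nonempty set $X$ of non-public objects satisfies
\[
\bigcap_{o\in X}S^o\neq\emptyset\qquad\text{or}\qquad |S^X|\le|X|+1 .
\]
\end{defi}

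\begin{lemm}[\textbf{Properties of the ownership surplus}]\label{lem.surplus}\hfill
\begin{enumerate}
\item[\textup{(a)}] $\delta(\omega)=0$ if and only if no object is properly co-owned.
\item[\textup{(b)}] $\delta(\omega)\le1$ if and only if each properly co-owned object has two owners and any two such objects have an owner in common.
\item[\textup{(c)}] One can find in polynomial time a set $K$ of at most $2\delta(\omega)$ agents such that each non-public object has at most one owner outside $K$.
\end{enumerate}
\end{lemm}

A large surplus does not require large groups. We say that \textbf{co-owners are couples} if each properly co-owned object has two owners and the owner sets of any two such objects are equal or disjoint. Couples can imitate arbitrary groups.

\begin{lemm}[\textbf{Reduction to couples}]\label{lem.couples}
Given a problem and an allocation, one can construct in polynomial time a problem in which co-owners are couples, together with an allocation, so that the paths starting at the two allocations correspond move by move. The number of added agents is at most twice the sum of $|S^o|$ over the properly co-owned objects.
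\end{lemm}

\section{Main results}\label{sec.main}

\subsection{Paths to exclusion core stability}

\begin{theorem}[\textbf{Paths to exclusion core stability}]\label{thm.paths}
Every lean endowment structure is convergent.
\end{theorem}

Structures with $\delta(\omega)\le 1$ are lean. So are structures in which one agent is an owner of every non-public object, which include those whose owner sets are nested. So are all structures with $n\le3$, because one object always has a common owner and $k\ge2$ objects have at most $3\le k+1$ owners. Theorem~\ref{thm.paths} therefore contains the path results of \citet[Theorems~4 and~6]{KCT}, as well as those that they obtain by enumeration for three agents and two objects.

For the proof, suppose that the process is caught in a recurrent class. Let each agent point to the owners of the best object that he ever holds in this class. If all agents on a cycle held these objects simultaneously, they could never be displaced again, so this never happens. Now take a sink component of the pointing graph. Leanness implies that at most one object is contested within the component, and by only two agents. At a moment when a suitable one of the two holds it, all other members can take their best objects at once. This completes a cycle, a contradiction.

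\begin{corollary}[\textbf{Random paths}]\label{cor.random}
Let $\omega$ be lean. Suppose that, at each unstable allocation, every move is chosen with a positive probability that depends only on that allocation. Then the exclusion core is reached with probability one.
\end{corollary}

\subsection{A maximal domain result}

The argument for Theorem~\ref{thm.paths} breaks down when three agents contest one object. The next example shows that its conclusion can then fail as well.

\begin{exam}[\textbf{One object with three owners}]\label{ex.clock}
Agents $t_1,t_2,t_3$ co-own object $c$, and for $k=1,2,3$, agent $\ell_k$ individually owns object $a_k$. The acceptable objects and three allocations are as follows.
\[
\begin{array}{c|cccccc}
 & t_1&t_2&t_3&\ell_1&\ell_2&\ell_3\\ \hline
\text{acceptable}& a_1&a_2&a_3& c,\,a_3& c,\,a_1& c,\,a_2\\ \hline
\mu^1&\varnothing&a_2&a_3&c&a_1&\varnothing\\
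\mu^2&a_1&\varnothing&a_3&\varnothing&c&a_2\\
\mu^3&a_1&a_2&\varnothing&a_3&\varnothing&c
\end{array}
\]
We show that the only move at $\mu^1$ leads to $\mu^2$. Let $(S,f)$ be a move at $\mu^1$. Only $t_1$, $\ell_2$, and $\ell_3$ can improve, so $S\subseteq\{t_1,\ell_2,\ell_3\}$.

If $\ell_2\notin S$, then $\ell_2$ can enter the closure only after $\ell_1$, agent $\ell_1$ only after $t_2$, and $t_2$ only after $\ell_2$. None of the three then enters. Their objects $a_1$, $c$, and $a_2$ cannot be taken, and nobody can improve. Hence, $\ell_2\in S$ and $f(\ell_2)=c$.

It follows that $\ell_1$ is in the closure, and so are $t_1$ and $t_3$. Agent $t_1$ holds $\varnothing$, so $t_1\in S$. Agent $t_3$ enters only after $\ell_3$, who holds $\varnothing$, so $\ell_3\in S$. This forces $f(t_1)=a_1$ and $f(\ell_3)=a_2$. Conversely, the closure of $\{t_1,\ell_2,\ell_3\}$ contains all six agents, so this is a move. It leads to $\mu^2$.

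By cyclic symmetry, the only moves at $\mu^2$ and $\mu^3$ lead to $\mu^3$ and $\mu^1$. The process never leaves these three allocations.\hfill$\diamond$
\end{exam}

\begin{theorem}[\textbf{The boundary of convergence}]\label{thm.boundary}
Suppose that each agent individually owns at least one object and that each properly co-owned object has at least three non-owners. Then the following statements are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\omega$ is convergent;
\item[\textup{(ii)}] $\delta(\omega)\le1$;
\item[\textup{(iii)}] each properly co-owned object has two owners, and any two such objects have an owner in common.
\end{enumerate}
\end{theorem}

If (iii) fails, we embed either Example~\ref{ex.clock} or Coreno's example. Additional co-owners are neutralized by housing them permanently in private objects.

An \textbf{extension} of $\omega$ is obtained by adding agents and individually owned objects. Public objects remain public, and all other objects keep their owners.

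\begin{corollary}[\textbf{A maximal domain result}]\label{cor.max}
For every endowment structure $\omega$, all extensions of $\omega$ are convergent if and only if $\delta(\omega)\le1$.
\end{corollary}

Example~\ref{ex.clock} also has a static consequence. Say that $\sigma$ \textbf{dominates} $\mu$ if some coalition exclusion-blocks $\mu$ via $\sigma$. A set of allocations is a \textbf{von Neumann--Morgenstern stable set} if no member dominates another and each non-member is dominated by a member \citep{vNM}. Coreno's example shows that the exclusion core need not be such a set. In fact, there need not be one at all.

\begin{prop}[\textbf{Nonexistence of stable sets}]\label{prop.vnm}
The problem in Example~\ref{ex.clock} has no von Neumann--Morgenstern stable set.
\end{prop}

\subsection{An exclusion-core-stability test}

\begin{theorem}[\textbf{The complexity of testing stability}]\label{thm.test}\hfill
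\begin{enumerate}
\item[\textup{(a)}] One can decide whether an allocation is stable, and find a move if it is not, in time $n^{4\delta(\omega)+2}$ times a fixed polynomial in $n+|O|$.
\item[\textup{(b)}] Deciding whether an allocation is stable is coNP-complete. This remains true if only one object is properly co-owned, and it remains true if co-owners are couples.
\end{enumerate}
\end{theorem}

The idea behind (a) is that a small part of a blocking coalition accounts for all joint uses of exclusion rights. Once this part is fixed, the remaining members form disjoint chains, which a maximum-flow computation finds. For (b), we encode vertex covers as ways of bringing all owners of one object under a coalition's control.

The known characterizations of the exclusion core list its allocations as the outputs of an algorithm, with a priority order or a priority structure as a parameter. Part (b) excludes all results of this form, whatever the parameter.

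\begin{corollary}[\textbf{No algorithmic characterization}]\label{cor.nottc}
Unless $\mathrm{NP}=\mathrm{coNP}$, there is no polynomial-time algorithm that takes a problem and a parameter of polynomial length and whose output allocations, as the parameter varies, are always exactly the stable allocations. The same holds on each of the two restricted classes in Theorem~\ref{thm.test}\textup{(b)}.
\end{corollary}

\subsection{Reaching the exclusion core from a given allocation}

Outside the convergent structures, one might hope to describe the allocations from which the exclusion core can be reached. This problem is as hard as any that can be solved in polynomial space.

\begin{theorem}[\textbf{The complexity of reaching stability}]\label{thm.pspace}
Given a problem and an allocation, it is PSPACE-complete to decide whether some path leads from that allocation to the exclusion core. Moreover, there are problems with arbitrarily large $n$, and allocations in them, for which such a path exists but every such path has length $2^{\Omega(\sqrt n)}$. Both statements hold if co-owners are couples.
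\end{theorem}

The construction uses Example~\ref{ex.clock} as a clock. While the clock runs, other agents can evaluate a quantified Boolean formula through their moves. The clock can be stopped only if the formula is true.

\section{Concluding remarks}\label{sec.conclude}

The ownership surplus orders endowment structures by how much of the classical theory survives.

\begin{center}
\begin{tabular}{ll}
\hline
Surplus & Conclusion\\ \hline
$\delta=0$ & top trading cycles characterization \citep{BK}\\
$\delta\le1$ & paths from every allocation (Theorem~\ref{thm.paths})\\
$\delta\ge2$ & some extension is not convergent (Corollary~\ref{cor.max})\\
$\delta$ bounded & polynomial-time stability test (Theorem~\ref{thm.test})\\
$\delta$ unrestricted & coNP-complete test, PSPACE-complete reachability (Theorems~\ref{thm.test}, \ref{thm.pspace})\\ \hline
\end{tabular}
\end{center}

Three questions remain. First, we have not classified the convergent structures that violate the assumptions of Theorem~\ref{thm.boundary}. Some of them have a large surplus, as the common-owner case of Theorem~\ref{thm.paths} shows. Second, we do not know whether paths of polynomial length always exist when $\delta=1$. Third, the proof of Theorem~\ref{thm.pspace} uses an unbounded surplus, and the complexity of reachability for fixed $\delta\ge2$ is open.

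\appendix
\section*{Appendices}

\section{Proofs of the results in Section~\ref{sec.pre}}\label{app.pre}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem.moves}}]
Let $S$ exclusion-block $\mu$ via $\sigma$, and let $S^+\supseteq S$ be the set of agents who are strictly better off at $\sigma$. Suppose that $j\notin S^+$ holds an object in $\sigma(S^+)\cap O$. Then $\sigma(j)\ne\mu(j)$, so $j$ is worse off at $\sigma$, and $j\in\cl_\mu(S)\subseteq\cl_\mu(S^+)$. Hence, $S^+$ with its $\sigma$-allotments is a move. Conversely, the coalition of a move exclusion-blocks $\mu$ via the resulting allocation.
\end{proof}

\section{Proofs of the results in Section~\ref{sec.surplus}}\label{app.surplus}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem.surplus}}]
(a) If each non-public object has one owner, then $|S^X|\le|X|$ for each set $X$ of such objects. A properly co-owned object $o$ gives $\delta(\omega)\ge|S^o|-1\ge1$.

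(b) A non-public object with three or more owners gives $\delta(\omega)\ge2$. So do two objects owned by disjoint pairs. If neither occurs, list the objects of any set $X$ of non-public objects with the properly co-owned ones first. The first object has at most two owners, and each later object adds at most one new owner. Hence, $|S^X|\le|X|+1$.

(c) Start with $X=\emptyset$. As long as some non-public object has at least two owners outside $S^X$, add it to $X$. At the end, let $K:=S^X$. Then $2|X|\le|K|\le|X|+\delta(\omega)$, so $|X|\le\delta(\omega)$ and $|K|\le2\delta(\omega)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem.couples}}]
For each properly co-owned object $o$, with owners $i_1,\dots,i_r$, add new agents $p_1,\dots,p_r$ and $q_2,\dots,q_{r-1}$, and write $q_1:=p_1$. Agent $p_s$ holds a new object that $i_s$ owns individually. For $2\le s\le r-1$, agent $q_s$ holds a new object owned by $\{q_{s-1},p_s\}$. Object $o$ is now owned by $\{q_{r-1},p_r\}$. These couples are disjoint. Public objects remain public. Each new agent accepts only the object that he holds, and nobody else accepts it.

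A new agent never belongs to a moving coalition and is never displaced. Agent $p_s$ is in the closure of a set of original agents if and only if $i_s$ is. Hence, both new owners of $o$ are in that closure if and only if $i_1,\dots,i_r$ all are. The original agents in each such closure are therefore the same in the two problems, and so are the moves.\footnote{We place the new objects at the bottom of the original agents' rankings, so that they are never improvements.}
\end{proof}

\section{Proofs of the results in Section~\ref{sec.main}}\label{app.main}

\subsection{Convergence}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.paths}}]
Let $\omega$ be lean, and suppose that, at some profile, no path leads from some allocation to the exclusion core. There are finitely many allocations. Hence, there is a nonempty set $\mathcal T$ of unstable allocations that no move leaves and in which there is a path from each allocation to each other one.

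No agent holds an unacceptable object at an allocation in $\mathcal T$. Otherwise, he could move to $\varnothing$ on his own, and no later move would return that object to him. Thus, every agent who is displaced by a move in $\mathcal T$ belongs to the closure of the moving coalition.

Let $\tau(i)$ be the best allotment that agent $i$ holds at any allocation in $\mathcal T$. Call $i$ \emph{satisfied} at $\mu$ if $\mu(i)=\tau(i)$. Since no move leaves $\mathcal T$, a satisfied agent never belongs to a moving coalition. Let $A$ be the union of the sets $\cl_\mu(S)$ over all moves $(S,f)$ at all $\mu\in\mathcal T$. By Lemma~\ref{lem.moves}, $A\ne\emptyset$.

\begin{claim}\label{cl.tops}
For each $i\in A$, we have $\tau(i)\in O$ and $S^{\tau(i)}\subseteq A\setminus\{i\}$.
\end{claim}

There is a move $(S,f)$ at some $\mu\in\mathcal T$ such that $i$ is satisfied at $\mu$ and $i\in\cl_\mu(S)$. If the allotment of $i$ is constant on $\mathcal T$, this is the definition of $A$. Otherwise, some move turns $i$ from satisfied to unsatisfied, and it must displace him. In both cases $i\notin S$, so $i$ enters the closure after all owners of $\tau(i)$. This proves Claim~\ref{cl.tops}.

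Let $D$ be the directed graph on $A$ with an edge from $i$ to each member of $S^{\tau(i)}$. It has no loops, and every vertex has an outgoing edge.

\begin{claim}\label{cl.cycle}
At no allocation in $\mathcal T$ are all agents of a cycle of $D$ satisfied.
\end{claim}

Suppose that all agents of a cycle $C$ are satisfied at $\mu\in\mathcal T$, and consider a move $(S,f)$ at $\mu$. No member of $C$ is in $S$, and each can enter $\cl_\mu(S)$ only after his successor on $C$. Hence, none enters, and all remain satisfied after the move. By induction along paths, this holds for every move in $\mathcal T$. That contradicts $C\subseteq A$ and proves Claim~\ref{cl.cycle}.

Let $B$ be a strongly connected component of $D$ that no edge leaves, and let $X:=\tau(B)$. Each member of $B$ has an incoming edge from $B$, so $S^X=B$. By Claim~\ref{cl.tops}, no $i\in B$ is an owner of $\tau(i)$. Hence, the objects in $X$ are non-public and have no common owner. Since $\omega$ is lean,
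\begin{equation}\label{eq.hall}
|B|\le|X|+1 .
\end{equation}

\begin{claim}\label{cl.move}
Let $\mu\in\mathcal T$, and let $U$ be the set of members of $B$ who are not satisfied at $\mu$. If $\tau$ is injective on $U$, then $(U,\tau|_U)$ is a move at $\mu$.
\end{claim}

Since $B$ contains a cycle, Claim~\ref{cl.cycle} gives $U\ne\emptyset$. Each $i\in B\setminus\cl_\mu(U)$ is satisfied, so some owner of $\tau(i)$ also lies in $B\setminus\cl_\mu(U)$. If this set were nonempty, it would thus contain a cycle of satisfied agents, contrary to Claim~\ref{cl.cycle}. Hence, $S^X=B\subseteq\cl_\mu(U)$, and every holder of an object in $X$ belongs to $\cl_\mu(U)$. Each member of $U$ strictly prefers $\tau(i)$ to $\mu(i)$. This proves Claim~\ref{cl.move}.

If $\tau$ is injective on $B$, apply Claim~\ref{cl.move} at any $\mu\in\mathcal T$. After the move, all of $B$ is satisfied, contrary to Claim~\ref{cl.cycle}.

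Otherwise, by \eqref{eq.hall}, exactly one pair of distinct agents $u,v\in B$ has $\tau(u)=\tau(v)$. These two agents have the same successors in $D$. A shortest cycle $C$ in $B$ cannot contain both, since the edge from $u$ to the successor of $v$ on $C$ would give a shorter cycle. Say $v\notin C$. By the definition of $\tau$, agent $v$ is satisfied at some $\mu\in\mathcal T$. There, $U\subseteq B\setminus\{v\}$, and $\tau$ is injective on $B\setminus\{v\}$. The move of Claim~\ref{cl.move} therefore satisfies all of $U$ and displaces no member of $B\setminus\{v\}$. After it, all agents of $C$ are satisfied, again contrary to Claim~\ref{cl.cycle}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor.random}}]
The process is a finite Markov chain whose absorbing states are the stable allocations. By Theorem~\ref{thm.paths}, an absorbing state is accessible from every state, so absorption has probability one.
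\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.boundary}}]
Lemma~\ref{lem.surplus}(b) shows that (ii) and (iii) are equivalent, and (ii) implies (i) by Theorem~\ref{thm.paths}. Suppose that (iii) fails. In both cases below, agents who are not mentioned accept nothing and hold $\varnothing$, and objects that are not mentioned are unacceptable to everyone.

\emph{Case 1: a properly co-owned object $c$ has at least three owners.} Call them $t_1,t_2,t_3,e_1,\dots,e_r$, where $r\ge0$. Choose three non-owners $\ell_1,\ell_2,\ell_3$ of $c$, and an object $a_k$ that $\ell_k$ owns individually. Give these six agents $t_k,\ell_k$ the preferences of Example~\ref{ex.clock}. Write $e_0:=t_1$. For $1\le s\le r$, let $e_s$ hold an object that $e_{s-1}$ owns individually, and let him accept only that object.

The agents $e_1,\dots,e_r$ never move and are never displaced. They are in the closure of a moving coalition if and only if $t_1$ is. All owners of $c$ are therefore in that closure if and only if $t_1,t_2,t_3$ are. Starting from $\mu^1$, the moves are exactly those of Example~\ref{ex.clock}, and the exclusion core is never reached.

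\emph{Case 2: objects $b$ and $c$ are owned by disjoint pairs,} say $\{2,3\}$ and $\{4,5\}$. Since $b$ has at least three non-owners, there is a fifth agent~$1$. He individually owns an object $a$. We use Coreno's example \citep[Example~8]{KCT}. Agent~$1$ accepts $c$, agents~$2$ and~$3$ accept $c,a,b$ in this order, agent~$4$ accepts $b$, and agent~$5$ accepts $a$. It is proved there that each of the allocations
\[
(\varnothing,b,c,\varnothing,a),\quad(c,a,\varnothing,b,\varnothing),\quad(\varnothing,c,b,\varnothing,a),\quad(c,\varnothing,a,b,\varnothing)
\]
admits a move and that every such move leads to the next allocation in cyclic order. The remaining agents and objects do not affect these moves. Hence, $\omega$ is not convergent.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor.max}}]
An individually owned object adds at most one owner to any set of objects, so extensions have the same surplus as $\omega$. If $\delta(\omega)\le1$, Theorem~\ref{thm.paths} applies to all of them. If $\delta(\omega)\ge2$, add three agents and give every agent a new individually owned object. By Theorem~\ref{thm.boundary}, this extension is not convergent.
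\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop.vnm}}]
Let $\rho$ assign $a_k$ to $t_k$ for each $k$, and $c$ to $\ell_1$. At $\rho$, only $\ell_2$ and $\ell_3$ can improve. Each of $t_1$ and $\ell_1$ can enter their closure only after the other, so $a_1$ and $c$ cannot be taken, and $\ell_2$ cannot move. Then $t_2$ is outside the closure, and $\ell_3$ cannot take $a_2$. Thus, $\rho$ is undominated.

Suppose that $\mathcal V$ is a von Neumann--Morgenstern stable set. Then $\rho\in\mathcal V$. Let $\sigma$ dominate $\mu^1$. By Lemma~\ref{lem.moves} and Example~\ref{ex.clock}, $\sigma(t_1)=a_1$, $\sigma(\ell_2)=c$, and $\sigma(\ell_3)=a_2$. If $\sigma(t_3)=a_3$, then $\sigma=\mu^2$. Otherwise, $t_2$, $t_3$, and $\ell_1$ all strictly prefer $\rho$ to $\sigma$. Their closure at $\sigma$ contains $t_1$, then $\ell_2$, and then $\ell_3$. Hence, $\rho$ dominates $\sigma$, and $\sigma\notin\mathcal V$.

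Since $\mu^2$ dominates $\mu^1$, we conclude that $\mu^1\in\mathcal V$ if and only if $\mu^2\notin\mathcal V$. By symmetry, the same holds for the pairs $(\mu^2,\mu^3)$ and $(\mu^3,\mu^1)$. These three equivalences are inconsistent.
\end{proof}

\subsection{Testing stability}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.test}(a)}]
An agent who holds an unacceptable object can move on his own, so assume that there is none at $\mu$. Write $\cl$ for $\cl_\mu$, and let $K$ be as in Lemma~\ref{lem.surplus}(c). For a coalition $Q$, define a directed graph $H_Q$ on $N\cup O$. It has an edge $i\to o$ if $o\mathrel{P_i}\mu(i)$. It has an edge $o\to s$ if $s\notin Q$ and $o$ is held by a member of $\cl(Q\cup\{s\})$. Call an object \emph{free} if it is unassigned or held by a member of $\cl(Q)$. Call $Q$ \emph{linked} if $H_Q$ contains $|Q|$ vertex-disjoint directed paths from $Q$ to free objects.

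We show that $\mu$ admits a move if and only if some coalition with at most $2|K|+2$ members is linked. This proves (a), since there are at most $n^{4\delta(\omega)+2}$ such coalitions and each is checked by one maximum-flow computation.

Suppose that $Q$ is linked. Let $S$ consist of the agents on the paths, and let $f(i)$ be the object that follows $i$. Each object in $f(S)$ is free or is followed by a member of $S$. Its holder, if there is one, therefore belongs to $\cl(S)$. Hence, $(S,f)$ is a move.

Conversely, let $(S,f)$ be a move. Let $Q_0$ initially consist of one member of $S$. As long as adding some $s\in S$ to $Q_0$ enlarges $K\cap\cl(Q_0)$, add him. At the end, $|Q_0|\le|K|+1$, and $K\cap\cl(Q_0\cup\{s\})=K\cap\cl(Q_0)$ for each $s\in S$. We claim that
\begin{equation}\label{eq.union}
\cl(S)=\bigcup_{s\in S}\cl(Q_0\cup\{s\}).
\end{equation}
The union $W$ on the right satisfies $S\subseteq W\subseteq\cl(S)$. Suppose that $W$ contains all owners of an assigned object $o$. If $o$ is public, then $W=N$. Otherwise, the owners of $o$ in $K$ belong to $\cl(Q_0)$, and there is at most one other owner. All owners thus lie in a single set $\cl(Q_0\cup\{s\})$, and so does the holder of $o$. This proves \eqref{eq.union}.

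For each $i\in S$, use \eqref{eq.union} to choose $g(i)\in S$ such that the holder of $f(i)$ belongs to $\cl(Q_0\cup\{g(i)\})$. If $f(i)$ is unassigned, choose $g(i)\in Q_0$. Let $S'$ consist of $Q_0$ and all agents obtained from it by iterating $g$. Then $g$ maps $S'$ into itself, and each member of $S'\setminus Q_0$ has at least one preimage in $S'$. By counting, at most $|Q_0|$ members of $S'\setminus Q_0$ have two or more preimages in $S'$. Add them to $Q_0$ to obtain $Q$, so that $|Q|\le2|K|+2$.

From each $q\in Q$, follow the sequence $q,\ f(q),\ g(q),\ f(g(q)),\dots$, and stop at $f(i)$ as soon as $g(i)\in Q$. Each member of $S'\setminus Q$ has exactly one preimage in $S'$, so no agent appears twice in these sequences. Since $f$ is injective, no object appears twice either. By the choice of $g$ and monotonicity of the closure, the sequences are paths in $H_Q$ that end at free objects. Hence, $Q$ is linked.
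\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.test}(b)}]
A move is a certificate of instability that can be checked in polynomial time. For hardness, we use the NP-complete problem of deciding whether a graph $(V,E)$ with $E\neq\emptyset$ has a vertex cover of size at most $k\le|V|$ \citep{Karp}.

For each vertex $v$, introduce an agent $r_v$ who holds $\varnothing$. For each edge $e$ and each endpoint $v$ of $e$, introduce an agent $t_{v,e}$ who holds an object $a_{v,e}$ that $r_v$ owns individually. The agents $t_{v,e}$ together own an object $c$, which a further agent $h$ holds. Agent $h$ individually owns objects $y_1,\dots,y_k$ and one object $z_e$ for each edge $e$. Each of these is held by its own additional agent, called a \emph{keeper}. The keepers and $h$ accept only what they hold. Agent $r_v$ accepts $y_1,\dots,y_k$, and agent $t_{v,e}$ accepts $z_e,a_{v,e}$ in this order. Only $c$ is properly co-owned.

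Every move $(S,f)$ displaces a keeper. The closure of $S$ therefore contains $h$, and hence every agent $t_{v,e}$. This requires $t_{v,e}\in S$ or $r_v\in S$. For each edge $e$, at most one of the two agents $t_{v,e}$ can take $z_e$. Thus, $\{v: r_v\in S\}$ is a vertex cover. It has at most $k$ members, because the corresponding agents take distinct objects among $y_1,\dots,y_k$.

Conversely, let $C$ be a vertex cover with $|C|\le k$. Let the agents $r_v$ with $v\in C$ take distinct objects among $y_1,\dots,y_k$, and let each $t_{v,e}$ with $v\notin C$ take $z_e$. No object is taken twice. The closure contains all agents $t_{v,e}$, then $h$, and then all keepers, so this is a move. The statement for couples follows from Lemmas~\ref{lem.moves} and~\ref{lem.couples}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor.nottc}}]
The parameter would be a certificate of stability that can be checked in polynomial time. A coNP-complete problem would then belong to NP.
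\end{proof}

\subsection{Reaching stability}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.pspace}}]
A path can be guessed one move at a time, and stability can be checked by trying all moves, both in polynomial space. The problem therefore belongs to PSPACE \citep{Savitch}.

For hardness, let $\Phi=Q_hx_h\cdots Q_1x_1\,\varphi$ be a quantified Boolean formula, where $\varphi$ is a nonempty conjunction of nonempty clauses. Deciding whether $\Phi$ is true is PSPACE-complete \citep{SM}. For an assignment $\alpha$ of $x_{k+1},\dots,x_h$, let $\Phi_k(\alpha)$ be the formula $Q_kx_k\cdots Q_1x_1\,\varphi$ with these values substituted.

\paragraph{Tokens.} We first introduce agents called \emph{tokens}. At level $0$, there is one token for each clause. At level $k\in\{1,\dots,h\}$, there are tokens $[x_k]$ and $[\neg x_k]$ and, if $Q_k=\exists$, a token $e_k$. At level $h+1$, there is one token $g$. Let $L_k$ be the set of tokens of level at most $k$. Set $I_0:=L_0$ and
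\[
I_k:=\begin{cases} I_{k-1}\cup\{[\neg x_k]\}&\text{if }Q_k=\forall,\\ I_{k-1}\cup\{[x_k],[\neg x_k]\}&\text{if }Q_k=\exists.\end{cases}
\]
Each token $j$ has a set $C_j$ of tokens that he \emph{calls}, and a collection of \emph{tests}, each of which is a set of tokens.
\[
\begin{array}{l|l|l}
\text{token } j&\text{calls } C_j&\text{tests}\\ \hline
\text{a clause}&\emptyset&\text{the one test }\{[\lambda]:\lambda\text{ is a literal of the clause}\}\\
{[\neg x_k]},\ \text{if }Q_k=\forall& I_{k-1}\cup\{[x_k]\}&\{i\}\text{ for each }i\in L_{k-1}\setminus I_{k-1}\\
{[x_k]},\ \text{if }Q_k=\forall&\emptyset&\{i\}\text{ for each }i\in L_{k-1}\\
{[x_k]}\text{ and }[\neg x_k],\ \text{if }Q_k=\exists&\{e_k\}&\text{none}\\
e_k&\emptyset&\{i\}\text{ for each }i\in L_{k-1}\\
g&\emptyset&\{i\}\text{ for each }i\in L_h
\end{array}
\]
For each $j$, the tests of $j$, the set $C_j$, and $\{j\}$ are pairwise disjoint. Token $g$ is neither called nor tested.

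\paragraph{The problem.} Take a copy of Example~\ref{ex.clock}, called the \emph{clock}, and add an object $w$ owned by $\{t_1,t_2,t_3\}$. For each token $j$, add one \emph{rival}, two \emph{keys}, and one \emph{tester} for each test of $j$. Add also a public object $z_j$ and an object $y_j$. The set $G_j$ of owners of $y_j$ consists of the keys of $j$, the testers of $j$, and the tokens in $C_j$. Preferences are as follows.
\begin{itemize}
\item Token $j$ accepts $y_j,z_j$ in this order. His rival accepts only $y_j$.
\item Each key accepts only $w$.
\item The tester for a test $Z$ accepts $w$ and then, in any order, the objects $z_i$ with $i\in Z$.
\item Agent $t_1$ accepts $z_g,a_1$ in this order. The other clock agents have their original preferences.
\end{itemize}
Initially, the clock is at $\mu^1$, each rival holds his object $y_j$, and each token $j\in I_h\cup\{g\}$ holds $z_j$. Everyone else holds $\varnothing$. We only consider allocations that are reachable from this one. At them, nobody holds an unacceptable object.

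Token $j$ is \emph{idle}, \emph{pending}, or \emph{served} according to whether he holds $\varnothing$, $z_j$, or $y_j$. He \emph{fires} in a move $(S,f)$ at $\mu$ if $G_j\subseteq\cl_\mu(S)$.

\begin{claim}\label{cl.rules}
In every move, the following hold.
\begin{enumerate}
\item[(a)] At most one token fires.
\item[(b)] A pending token who does not fire remains pending.
\item[(c)] If $j$ fires, then each token in $C_j$ is idle before the move and pending after it. Moreover, each test of $j$ contains a token who is not pending before the move.
\end{enumerate}
\end{claim}

A key is in the closure only if he holds $w$ or takes $w$. If $j$ fires, then one key of $j$ holds $w$ and the other takes it. This proves (a). It also shows that no tester holds or takes $w$ in such a move.

Object $y_i$ is the best object of token $i$ and of his rival, and nobody else accepts it. Its holder never belongs to $S$ and loses it only to the other of the two. Hence, $y_i$ is always assigned, and its holder is in the closure only if $i$ fires. In particular, $y_i$ is taken only if $i$ fires. A pending token holds a public object, so he cannot be displaced, and his only improvement is $y_i$. This proves (b).

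Now suppose that $j$ fires. A token $i\in C_j$ is in the closure, and by (a) he does not fire. He is therefore not served, so he belongs to $S$. Since he cannot take $y_i$, he is idle and takes $z_i$. A tester of $j$ is in the closure and holds $\varnothing$ or a public object, so he also belongs to $S$. He takes some $z_i$ with $i$ in his test. By (a) and (b), token $i$ would have kept $z_i$ had he been pending. This proves Claim~\ref{cl.rules}.

A \emph{$k$-run} is a segment of a path that starts with all tokens in $I_k$ pending and ends with no token in $L_k$ pending. It \emph{fixes} an assignment $\alpha$ of $x_{k+1},\dots,x_h$ if, for each literal $\lambda$ that is false under $\alpha$, token $[\lambda]$ is pending throughout the segment.

\begin{claim}\label{cl.sound}
If a $k$-run fixes $\alpha$, then $\Phi_k(\alpha)$ is true. If all quantifiers are universal, then every $k$-run has at least $2^k$ moves.
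\end{claim}

We use induction on $k$, applying Claim~\ref{cl.rules} throughout. In a $0$-run, each clause token fires. At that moment, the token of some literal of the clause is not pending, so this literal is true under $\alpha$. Also, the run has at least one move.

Let $Q_k=\forall$. Token $[\neg x_k]$ fires during the run. Until his first firing he is pending, and just before it no token in $L_{k-1}$ is pending. This initial segment is a $(k-1)$-run that fixes $\alpha$ together with $x_k=\text{true}$. Just after that firing, $[x_k]$ and all tokens in $I_{k-1}$ are pending. Token $[x_k]$ must fire later in the run. He stays pending until his next firing, and just before it no token in $L_{k-1}$ is pending. This gives a second $(k-1)$-run, which fixes $\alpha$ together with $x_k=\text{false}$. The two runs share no move, so both assertions follow.

Let $Q_k=\exists$. Stop the run at the first allocation at which no token in $L_{k-1}$ is pending. This segment is a $(k-1)$-run, and $e_k$ does not fire in it. If one of $[x_k]$ and $[\neg x_k]$ fires in the segment, then $e_k$ becomes pending and remains so, which prevents the other from firing. One of these two tokens is therefore pending throughout. The segment fixes an extension of $\alpha$ to $x_k$, so $\Phi_k(\alpha)$ is true. This proves Claim~\ref{cl.sound}.

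\paragraph{If a path reaches the exclusion core, then $\Phi$ is true.} As long as $g$ has not fired, he holds $z_g$, and $t_1$ cannot take it. The clock agents can then take only the four clock objects, which nobody else accepts. Whether a clock agent is in a closure depends only on the clock agents in the coalition. Each move therefore either leaves the clock unchanged or advances it as in Example~\ref{ex.clock}. An advance of the clock, called a \emph{tick}, is always available, so no such allocation is stable.

Hence, $g$ fires on every path to the exclusion core. The part of the path before his first firing is an $h$-run. By Claim~\ref{cl.sound}, $\Phi$ is true.

\paragraph{Operating a token.} Call an allocation \emph{tidy} if the clock is at $\mu^1$, $\mu^2$, or $\mu^3$ and all testers hold $\varnothing$. The initial allocation is tidy. The closure of a tick contains $t_1,t_2,t_3$, and hence the holder of $w$. A key or tester who does not hold $w$ can thus take it by joining a tick.

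At a tidy allocation, suppose that token $j$ is not idle, that all tokens in $C_j$ are idle, and that each test of $j$ contains a token who is not pending. We \emph{operate} $j$ in three steps.
\begin{enumerate}
\item Unless a key of $j$ already holds $w$, one of them takes it by joining a tick.
\item In the next tick, the other key of $j$ takes $w$. In the same move, each $i\in C_j$ takes $z_i$, and each tester of $j$ takes the object $z_i$ of a token $i$ in his test who is not pending. These objects $z_i$ are distinct and unassigned. The closure now contains $G_j$, so, still in the same move, whichever of $j$ and his rival does not hold $y_j$ takes it.
\item If $j$ has testers, they take $w$ one after another, and finally a key takes $w$, each by joining a tick.
\end{enumerate}
The result is tidy. Token $j$ has passed from pending to served, or from served to idle. The tokens in $C_j$ have become pending, and no other token has changed his status.

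\begin{claim}\label{cl.complete}
Let $\Phi_k(\alpha)$ be true. Consider a tidy allocation at which the tokens in $I_k$ are pending, those in $L_k\setminus I_k$ are idle, and no token of a literal that is true under $\alpha$ is pending. Then some sequence of operations makes all tokens in $L_k$ idle and changes the status of no other token.
\end{claim}

We use induction on $k$. For $k=0$, operate each clause token twice. This is possible because each clause contains a true literal.

Let $Q_k=\forall$. Token $[x_k]$ is idle, so the induction hypothesis with $x_k=\text{true}$ makes $L_{k-1}$ idle. Now perform the following round. Operate $[\neg x_k]$, which makes $[x_k]$ and $I_{k-1}$ pending and leaves $[\neg x_k]$ not pending. Apply the induction hypothesis with $x_k=\text{false}$. Then operate $[x_k]$ twice. After this round, $[\neg x_k]$ is served and all other tokens in $L_k$ are idle. After a second such round, $[\neg x_k]$ is idle too.

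Let $Q_k=\exists$. Choose a value of $x_k$ that makes the remaining formula true, and let $\lambda\in\{x_k,\neg x_k\}$ be the true literal. Operate $[\lambda]$, apply the induction hypothesis, and operate $e_k$ twice. Then operate $[\lambda]$ once more and the opposite literal's token twice, following each of these three operations by two operations of $e_k$. This proves Claim~\ref{cl.complete}.

\paragraph{If $\Phi$ is true, then a path reaches the exclusion core.} Apply Claim~\ref{cl.complete} with $k=h$, and then operate $g$. Object $z_g$ is now unassigned, and $t_1$ takes it on his own. From then on, $t_1$ holds his best object, which is public.

Consider any coalition whose members can take distinct improvements. Agent $t_1$ is not in its closure, so the closure does not contain all owners of $c$ or of $w$. A key who holds $w$ is then outside the closure, and at most one key can take $w$. The closure therefore contains no set $G_j$. Consequently, from now on the moves are the same as in the problem in which all properly co-owned objects are made public. That problem has surplus zero. By Theorem~\ref{thm.paths}, a path leads to an allocation that admits no move, and this allocation is stable in the original problem.

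\paragraph{Path length and couples.} The construction takes polynomial time, so PSPACE-hardness follows. Next, let all $h$ quantifiers be universal, and let $\varphi$ be the single clause $x_1\vee\neg x_1$. Then $\Phi$ is true, so the exclusion core can be reached. Every path to it contains an $h$-run and has at least $2^h$ moves by Claim~\ref{cl.sound}. Both the number of agents and $\sum_j|G_j|$ are $O(h^2)$. Hence, the path has length $2^{\Omega(\sqrt n)}$. By Lemma~\ref{lem.couples}, both conclusions persist when co-owners are couples.
\end{proof}

\end{document}
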